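\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\newtheorem*{thmc*}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
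\newcommand{\PP}{\mathbb P}
\newcommand{\scrO}{\mathscr O}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrQ}{\mathscr Q}
\newcommand{\tbigwedge}{{\textstyle\bigwedge}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\defi}[1]{\textsf{\textit{#1}}}

\begin{document}

\title{Natural operations on quadratic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all natural operations on isomorphism classes of quadratic rings over an arbitrary base. In particular, the usual monoid structure is the only natural binary operation over $\Z$ that has an identity element.
\end{abstract}

\maketitle

A quadratic ring over $\Z$ is determined by its discriminant, which can be any integer $d\equiv 0,1 \pmod 4$. These integers are closed under multiplication, so the isomorphism classes of quadratic rings form a commutative monoid. The same set carries many other binary operations with an identity element. As we will see, multiplication is the only one of them that can be performed compatibly over every ring.

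Let $X$ be a scheme. A \defi{quadratic $\scrO_X$-algebra} is an $\scrO_X$-algebra that is locally free of rank $2$, and $\Quad(X)$ is the set of their isomorphism classes. Locally such an algebra is $\scrO_X[x]/(x^2-tx+n)$, and we record it by the pair $(t,n)$. It is \defi{separable} if its discriminant $t^2-4n$ is a unit. The local rule
\[ (t,n)*(s,m)=(ts,\ mt^2+ns^2-4nm) \]
multiplies discriminants, and it glues to a product on $\Quad(X)$. The formula appears in Hahn \cite{Hahn}, and the product was constructed by Loos \cite{Loos} and by Deligne \cite{Deligne}. Voight \cite[Theorem A]{Voight} characterized $*$ as the only system of binary operations, one for each scheme $X$, with the following properties:
\begin{enumerate}
\item each $\Quad(X)$ is a commutative monoid whose identity is the split algebra $E=\scrO_X\times\scrO_X$;
\item the operations commute with pullback;
\item the product of separable algebras $S,S'$ over a ring is the subring of $S\otimes S'$ fixed by the product of their standard involutions.
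\end{enumerate}

In this article, we keep only property (ii), we allow any number of arguments and any base, and we find all of the solutions. A \defi{natural $\ell$-ary operation} over a scheme $B$ is a family of maps
\[ F_X:\Quad(X)^\ell\to\Quad(X), \]
one for each $B$-scheme $X$, commuting with pullback along morphisms over $B$. For a ring $k$, a \defi{natural operation on $k$-algebras} is such a family defined only for affine $k$-schemes. In both cases $F$ acts on isomorphism classes only: it is not assumed to come from a functor.

Our first result strengthens Voight's characterization (Theorem \ref{thma}).

\begin{thma*}
Let $F$ be a natural binary operation over a scheme $B$, or on $k$-algebras with $B=\Spec k$. Suppose that each $F_X$ has a two-sided identity element. Then there is a separable quadratic $\scrO_B$-algebra $C$, unique up to isomorphism, such that
\[ F(S_1,S_2)=C*S_1*S_2. \]
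In particular, $F=*$ if the identity element of $F_B$ is split, and this is automatic when $B=\Spec\Z$.
\end{thma*}

So commutativity, associativity and property (iii) are all consequences. Moreover, the characterization holds over each base separately, for example over $\F_2$ or $\Z/4\Z$, and affine schemes suffice for it. A one-sided identity is not enough (Remark \ref{rmk:sharp}).

The closest results we know, after Voight's, concern functors over $\Z$ that preserve discriminants. Biesel and Gioia \cite[Theorem 3.1]{BG} prove that discriminant algebras are unique in ranks at most $3$. In rank $2$, this says that an endofunctor of the fibered category of quadratic algebras that is compatible with discriminants is the identity, up to unique isomorphism. Biesel \cite{Biesel} extends $*$ to a norm functor. Dallaporta \cite{Dallaporta} classifies quadratic algebras by discriminant and parity when $2$ is a nonzerodivisor. These invariants do not suffice over a general base, and new operations appear when $2$ is a zerodivisor.

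To describe them, call an automorphism of a quadratic algebra $C$ \defi{special} if it acts trivially on $C/\scrO$. Given $a\in\NN^\ell=\Z_{\geq0}^\ell$, an algebra $C$ over $B$, and special automorphisms $z=(z_1,\dots,z_\ell)$ of $C$, we define an explicit operation $F_{a,C,z}$ (Construction \ref{cons}). When the $z_i$ are trivial, it is
\[ (S_1,\dots,S_\ell)\mapsto C*S_1^{*a_1}*\dots*S_\ell^{*a_\ell}. \]
For a line bundle $\scrL$, write $\scrO\oplus\scrL$ for the algebra in which $\scrL$ has square zero. We say that $F$ has \defi{weight} $a\in\Z^\ell$ if
\[ \tbigwedge^2F(S_1,\dots,S_\ell)\simeq \scrL\otimes(\tbigwedge^2S_1)^{\otimes a_1}\otimes\dots\otimes(\tbigwedge^2S_\ell)^{\otimes a_\ell} \]
for a fixed line bundle $\scrL$ on $B$. Our second result is the classification (Theorem \ref{thmb}).

\begin{thmb*}
Every natural $\ell$-ary operation over a scheme $B$ has a weight, which is a locally constant function $B\to\Z^\ell$. The operations of constant weight $a$ are as follows.
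\begin{enumerate}
\item If $a\in\NN^\ell$, they are the $F_{a,C,z}$, one for each isomorphism class of tuples $(C,z_1,\dots,z_\ell)$, where $C$ is a quadratic $\scrO_B$-algebra and $z_i$ is a special automorphism of $C$ that is trivial if $a_i=0$.
\item If $a\notin\NN^\ell$, they are the operations $(S_i)_i\mapsto \scrO\oplus\bigl(\scrL\otimes\bigotimes_i(\tbigwedge^2S_i)^{\otimes a_i}\bigr)$, one for each $\scrL\in\Pic(B)$.
\end{enumerate}
\end{thmb*}

If $2$ is a nonzerodivisor on $B$, then special automorphisms are trivial, and the operations in (i) are just the monomials $C*S_1^{*a_1}*\dots*S_\ell^{*a_\ell}$. In characteristic $2$, pullback by Frobenius is an example with $z$ nontrivial (Example \ref{exm:frob}).

Our third result treats operations defined only on rings (Theorem \ref{thmc}).

\begin{thmc*}
Let $k$ be a ring. Every natural operation on $k$-algebras extends to a natural operation over $\Spec k$. The extension is unique if $k$ is reduced or if $2$ is a nonzerodivisor in $k$, but it is not unique in general.
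\end{thmc*}

We also determine exactly when two operations agree on affine schemes, so the classification is complete in this setting too.

Since $\Quad$ is not a sheaf, an operation is not determined by its values on free algebras: the operations $S\mapsto\scrO\oplus(\tbigwedge^2S)^{\otimes j}$ all agree there. We therefore need a global argument in each setting, and we use only the existence assertion of Voight's theorem. For schemes, we adapt Totaro's approximation of classifying stacks by open subsets of vector bundles \cite{Totaro}. (See Lieblich--Osserman \cite{LO} for the related problem of recovering a stack from its functor of isomorphism classes.) For rings, we use Jouanolou's affine model of projective space \cite{Jouanolou} and a graded form of Birkhoff factorization.

The plan is as follows. In section 1, we introduce laws, which are operations written in coordinates, and in section 2 we classify them. We prove Theorem B in section 3 and Theorem C in section 4. In section 5, we deduce Theorem A.

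\section{Laws}

In this section, we set up coordinates and construct the operations in Theorem B. All rings are commutative.

Let $R$ be a ring and $M$ an invertible $R$-module. An \defi{$M$-pair} is an element $y=(t,n)\in M\times M^{\otimes2}$; products are taken in $\bigoplus_jM^{\otimes j}$. It defines a quadratic algebra $S(y)=R\oplus M^\vee$ by the rule $x^2=t(x)x-n(x\otimes x)$ for $x\in M^\vee$. Every quadratic $R$-algebra $S$ arises in this way, with $M=\omega(S):=(S/R)^\vee$, once we split the sequence $0\to R\to S\to S/R\to0$. The group $G(R)=R^\times\times M$, with product $(u,r)(u',r')=(uu',r+r'/u)$, acts on the right on $M$-pairs by
\begin{equation}\label{eq:action}
(t,n)\cdot(u,r)=\bigl(u(t+2r),\ u^2(n+tr+r^2)\bigr).
\end{equation}
This is the effect of the change of generator $x\mapsto u(x+r)$. The isomorphisms between $S(y)$ and $S(y')$ correspond to the elements $g$ with $y\cdot g=y'$. We use the same notation when $u$ is an isomorphism from $M$ to another module.

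In particular, the special automorphisms of $S((t,n))$ are the elements
\begin{equation}\label{eq:special}
z\in M\quad\text{with}\quad 2z=0\quad\text{and}\quad z^2=tz.
\end{equation}
We identify special automorphisms of $C$ with sections of $\omega(C)$ in this way, over any scheme.

Now fix a ring $k$ and an integer $\ell\geq1$. Let
\[ A=k[t_1,n_1,\dots,t_\ell,n_\ell],\qquad A[r]=A[r_1,\dots,r_\ell]. \]
We grade these rings by $\Z^\ell$, with $\deg t_i=\deg r_i=e_i$ and $\deg n_i=2e_i$, where the $e_i$ are the standard basis vectors. We use multi-index notation, and we put $d_i=t_i^2-4n_i$. For a polynomial $f(t,n)$, let
\[ \delta f=f(t+2r,\ n+tr+r^2)-f(t,n), \]
and let $f(1,0)$ be its value at the point where all $t_i=1$ and all $n_i=0$. A polynomial $\rho(t,n,r)$ is a \defi{cocycle} if
\[ \rho(t,n,r+r')=\rho(t,n,r)+\rho(t+2r,\ n+tr+r^2,\ r'). \]
Every $\delta f$ is a cocycle.

\begin{lem}\label{lem:inv}
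Let $P$ be an abelian group, and let $f\in P\otimes\Z[t,n]$ be homogeneous of degree $a\in\NN^\ell$ with $\delta f=0$. If $f(1,0)=0$, then $f=0$. If $2P=0$, then $f=f(1,0)t^a$.
\end{lem}

\begin{proof}
Write $f=\sum_Jf_Jn^Jt^{a-2J}$ and suppose $f(1,0)=0$. Evaluating $\delta f=0$ at $(1,0)$ gives
\[ \sum_Jf_J(r+r^2)^J(1+2r)^{a-2J}=0. \]
The polynomial multiplying $f_J$ is $r^J$ plus terms of larger total degree, so all $f_J$ vanish. For the second statement, apply the first to $f-f(1,0)t^a$.
\end{proof}

If $M$ is an invertible $k$-module and $R$ is a $k$-algebra, an $M$-pair \defi{over} $R$ is an $(M\otimes R)$-pair. When $R$ is $\Z^\ell$-graded, a pair $(T,N)$ is \defi{homogeneous of weight} $a$ if $T\in M\otimes R_a$ and $N\in M^{\otimes2}\otimes R_{2a}$. Likewise, $(u,\gamma)\in G(R)$ is homogeneous of weight $a$ if $u\in R_0^\times$ and $\gamma\in M\otimes R_a$.

\begin{defn}
A \defi{prelaw} of weight $a\in\Z^\ell$ over $k$ consists of an invertible $k$-module $M$, a homogeneous $M$-pair $(T,N)$ of weight $a$ over $A$, and an element $\rho\in M\otimes A[r]_a$ such that
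\begin{equation}\label{eq:prelaw}
\delta T=2\rho,\qquad \delta N=T\rho+\rho^2.
\end{equation}
It is a \defi{law} if $\rho$ is a cocycle. An \defi{isomorphism} of prelaws is a pair $(u,\gamma)$, with $u:M\xrightarrow{\sim}M'$ and $\gamma\in M\otimes A_a$, such that $(T',N')=(T,N)\cdot(u,\gamma)$ and $\rho'=u(\rho+\delta\gamma)$.
\end{defn}

A law defines an operation by gluing. Work locally, so that $M$ is free and $S_i$ has a generator $x_i$ with pair $(t_i,n_i)$. The output has a generator $w$ with pair $(T(t,n),N(t,n))$. Replacing each $x_i$ by $u_i(x_i+r_i)$ replaces $w$ by $u^a(w+\rho(t,n,r))$. The resulting algebra has $\omega=M\otimes\bigotimes_i\omega(S_i)^{\otimes a_i}$.

If $a\notin\NN^\ell$, then $A[r]_a=A_{2a}=0$. So a prelaw of weight $a$ is just a module $M$, and it defines the operation in Theorem B(ii) with $\scrL=M^\vee$.

For $a\in\NN^\ell$, a \defi{datum} of weight $a$ is a quadratic algebra $C$ together with special automorphisms $z_1,\dots,z_\ell$, where $z_i=0$ if $a_i=0$.

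\begin{construction}\label{cons}
Let $(C,z)$ be a datum of weight $a$ over $k$, and represent $C$ by an $M$-pair $(b,c)$. Put
\[ T^0=bt^a,\qquad N^0=\frac{b^2t^{2a}-(b^2-4c)d^a}{4},\qquad \rho^0=\frac{b\,\delta(t^a)}{2}. \]
The divisions are carried out in $\Z[b,c,t,n,r]$, before specializing $b$ and $c$. The \defi{standard law} of $(C,z)$ is
\begin{equation}\label{eq:standard}
T=T^0,\qquad N=N^0+\sum_iz_i^2\,n_i\,t^{2a-2e_i},\qquad \rho=\rho^0+\sum_iz_i\,r_i\,t^{a-e_i},
\end{equation}
with sums over those $i$ with $a_i>0$. We write $F_{a,C,z}$ for the operation it defines.
\end{construction}

Let us check that this is a law. The pair $(T^0,N^0)$ has discriminant $(b^2-4c)d^a$, which is killed by $\delta$, and $2\rho^0=\delta T^0$. Over a torsion-free ring, these facts imply that $(T^0,N^0,\rho^0)$ is a law, so this holds in general. The same reasoning identifies it with the law of $C*S_1^{*a_1}*\dots*S_\ell^{*a_\ell}$. The added term $\zeta=\sum_iz_ir_it^{a-e_i}$ is a cocycle killed by $2$. By \eqref{eq:special},
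\[ T^0\zeta+\zeta^2=\sum_iz_i^2(t_ir_i+r_i^2)t^{2a-2e_i}=\delta(N-N^0), \]
so \eqref{eq:prelaw} holds.

We have $(T,N)(1,0)=(b,c)$, that is, $F_{a,C,z}(E,\dots,E)=C$. An isomorphism of data $(u,s)$, taking $(b,c)$ to $(b,c)\cdot(u,s)$ and $z$ to $uz$, induces the isomorphism $(u,st^a)$ of standard laws. Thus Construction \ref{cons} is a functor that commutes with base change. By gluing, $F_{a,C,z}$ is defined for a datum over any scheme $B$.

\begin{exm}\label{exm:frob}
Let $k=\F_2$ and $\ell=1$. Take $C=E$, with $(b,c)=(1,0)$, and let $z=1$ be the automorphism exchanging the two factors. In weight $1$, the standard law is $(t,0,0)$. In weight $2$, it is $(t^2,t^2n,tr)$. The isomorphism $(1,n)$ takes the latter to $(t^2,n^2,r^2)$, the law of pullback by Frobenius.
\end{exm}

\section{Classification of laws}

In this section, we show that every law is standard and that the pair of every prelaw is the pair of a law. Throughout, $a\in\NN^\ell$.

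\begin{lem}\label{lem:normal}
Let $(T,N,\rho)$ be a prelaw of weight $a$, and let $(b,c)=(T,N)(1,0)$. Then it is isomorphic to a prelaw $(T^0,N^0+\nu,\rho^0+\zeta)$ with
\[ 2\nu=0,\qquad 2\zeta=0,\qquad \nu(1,0)=0,\qquad \delta\nu=\wp\zeta, \]
where $\wp f=bt^af+f^2$.
\end{lem}

\begin{proof}
Modulo $2$ we have $\delta T=0$. By Lemma \ref{lem:inv}, $T=bt^a-2\gamma$ for some $\gamma\in M\otimes A_a$. Since $2\gamma(1,0)=0$, we may subtract $\gamma(1,0)t^a$ from $\gamma$ and assume $\gamma(1,0)=0$. Applying $(1,\gamma)$ makes $T=T^0$ without changing $(b,c)$.

Now put $\nu=N-N^0$ and $\zeta=\rho-\rho^0$. Then $2\zeta=0$ and $\nu(1,0)=0$, and
\[ \delta\nu=T^0\zeta+2\rho^0\zeta+\zeta^2=\wp\zeta. \]
Hence $\delta(2\nu)=0$, and $2\nu=0$ by Lemma \ref{lem:inv}.
\end{proof}

On polynomials killed by $2$, the map $\wp$ is additive and the substitution defining $\delta$ fixes the $t_i$. For such polynomials we set $t_i=1$ for the rest of this section. A homogeneous polynomial of degree $a$ then becomes a polynomial in $n,r$ all of whose monomials have degree $\leq a$, coordinatewise. We have
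\[ \delta f=f(n+p(r))-f(n),\quad\text{where } p(r)=(r_i+r_i^2)_i,\qquad\text{and}\qquad \wp f=bf+f^2. \]
If $2\gamma=0$ and $\gamma(0)=0$, the isomorphism $(1,\gamma)$ preserves the normal form in Lemma \ref{lem:normal}, and it acts by
\begin{equation}\label{eq:gauge}
(\nu,\zeta)\mapsto(\nu+\wp\gamma,\ \zeta+\delta\gamma).
\end{equation}

\begin{prop}\label{prop:laws}
Construction \textup{\ref{cons}} is an equivalence from the groupoid of data of weight $a$ over $k$ to the groupoid of laws of weight $a$ over $k$.
\end{prop}

\begin{proof}
Take a law in normal form, so that $\zeta$ is a cocycle. Put $f(r)=\zeta(0,r)$. Then $f(0)=0$ and
\begin{equation}\label{eq:cocyclef}
f(r+r')-f(r)=\zeta(p(r),r').
\end{equation}
The ring $\F_2[r]$ is free over $\F_2[p(r)]$, with basis the monomials $r^I=\prod_{i\in I}r_i$ for $I\subseteq\{1,\dots,\ell\}$. So we can write $f=\sum_Ir^Ih_I(p(r))$ uniquely, and each term has degree $\leq a$. Taking $r'=e_i$ in \eqref{eq:cocyclef} shows that
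\[ \sum_{I\ni i}r^{I\setminus\{i\}}h_I(p(r)) \]
is a polynomial in $p(r)$. Therefore $h_I=0$ whenever $\#I\geq2$.

Applying \eqref{eq:gauge} with $\gamma=h_\emptyset$, we may assume $f=\sum_ir_ih_i(p(r))$. Then \eqref{eq:cocyclef} reads
\[ \zeta(p(r),r')=\sum_ir_i\bigl(h_i(p(r)+p(r'))-h_i(p(r))\bigr)+\sum_ir_i'h_i(p(r)+p(r')). \]
The coefficient of $r_i$ must vanish, so $h_i$ is a constant $z_i$, and $\zeta=\sum_iz_ir_i$. The degree bound gives $z_i=0$ if $a_i=0$. Now
\[ \delta\nu=\wp\zeta=\sum_i(bz_ir_i+z_i^2r_i^2). \]
The left side vanishes at $r=e_i$, so $z_i^2=bz_i$. Finally, $\nu-\sum_iz_i^2n_i$ is killed by $\delta$ and vanishes at $0$, so it is zero. The law is therefore standard.

Next, let $(u,\gamma)$ be an isomorphism between the standard laws of $(C,z)$ and $(C',z')$, and put $s=\gamma(1,0)$. Then $(u,s)$ is an isomorphism between $C$ and $C'$. Composing with the inverse of $(u,st^a)$, we reduce to the case $(b,c)=(b',c')$, $u=1$, $s=0$. We must show that $z=z'$ and $\gamma=0$. Comparing the two laws gives $2\gamma=0$ and $\delta\gamma=\sum_i(z_i'-z_i)r_i$. Setting $r=e_i$ gives $z_i'=z_i$, and then $\gamma=0$ by Lemma \ref{lem:inv}.
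\end{proof}

On affine schemes, we will only be able to produce a prelaw. The next result shows that this is enough.

\begin{prop}\label{prop:prelaws}
For every prelaw $(T,N,\rho)$, there exists $\rho'$ such that $(T,N,\rho')$ is a law.
\end{prop}

\begin{proof}
The assertion is invariant under isomorphism, so we may use the normal form and the moves \eqref{eq:gauge}. Call a monomial $n^J\neq1$ \defi{additive} if it has the form $n_i^{2^s}$, and \defi{nonadditive} otherwise. We first remove the nonadditive monomials from $\nu$.

For nonadditive $n^J$, write $J=2^sK$ with $K\notin2\NN^\ell$; the entries of $K$ have sum at least $2$. Let $i$ be the least index with $K_i$ odd, and put
\[ \mu_J=\bigl(n_i\,r^{2K-2e_i}\bigr)^{2^s}. \]
This monomial has degree $2J$, the same as $n^J$. Define a linear map $h:\F_2[n,r]\to\F_2[n]$ by $h(\mu_J)=n^J$ and $h(\mu)=0$ for all other monomials $\mu$. We have $\mu_{2J}=\mu_J^2$, and $\mu_J$ is a square only when $s\geq1$. So $h$ commutes with squaring. Extending $h$ to polynomials with coefficients killed by $2$, we obtain $h\wp=\wp h$. Also, $h$ preserves degree bounds, and its values have no constant term.

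If $n^J$ is additive, then $\delta(n^J)$ does not involve $n$, so $h\delta(n^J)=0$. Suppose that $n^J$ is nonadditive. All monomials of $\delta(n^J)$ have degree $\leq2J$, and its part of degree $2J$ is
\[ \Bigl(\prod_j(n_j+r_j^2)^{K_j}-n^K\Bigr)^{2^s}. \]
Here $\mu_J$ has coefficient $K_i=1$ in $\F_2$, since $n_ir^{2K-2e_i}\neq n^K$. Hence $h\delta(n^J)$ is $n^J$ plus monomials of smaller total degree.

Apply \eqref{eq:gauge} with $\gamma=h\zeta$. This replaces $\nu$ by
\[ \nu+\wp h\zeta=\nu+h\wp\zeta=\nu+h\delta\nu. \]
The nonadditive terms of $\nu$ of largest total degree cancel, and only terms of smaller total degree are introduced. After finitely many steps, $\nu$ contains only additive monomials.

At this point $\delta\nu$ is a combination of the monomials $r_i^{2^s}$. Let $\pi$ be the projection onto the span of these monomials that kills all other monomials. It commutes with squaring and hence with $\wp$. Thus $\delta\nu=\pi\wp\zeta=\wp(\pi\zeta)$, and we may replace $\zeta$ by $\pi\zeta$. This polynomial is additive in $r$ and independent of $n$, so it is a cocycle.
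\end{proof}

It remains to decide when two standard laws have isomorphic pairs.

\begin{defn}\label{def:negl}
Let $C$ be given by the $M$-pair $(b,c)$, and let $j\geq0$. A special automorphism $z$ of $C$ is \defi{$j$-negligible} if there are $g_0,g_1,\ldots\in M$, killed by $2$, such that
\[ bg_0=z^2,\qquad bg_{s+1}=g_s^2\ \text{ for all } s\geq0,\qquad g_s=0\ \text{ if } 2^{s+1}>j. \]
\end{defn}

This condition depends only on $b$ modulo $2$, so it is independent of the chosen pair. By descending induction the $g_s$ are nilpotent, so a negligible $z$ is nilpotent. For $j=1$, the condition is simply $z^2=0$.

\begin{prop}\label{prop:pairs}
The pairs of the standard laws of two data $(C,z)$ and $(C',z')$ of weight $a$ are related by a homogeneous $(u,\gamma)$ if and only if there is an isomorphism $C\simeq C'$ under which $z_i'-z_i$ is $a_i$-negligible for all $i$.
\end{prop}

\begin{proof}
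As in Proposition \ref{prop:laws}, we reduce to $(b,c)=(b',c')$, $u=1$ and $\gamma(1,0)=0$. The condition on $\gamma$ becomes
\[ 2\gamma=0,\qquad \wp\gamma=\sum_i(z_i'-z_i)^2n_i. \]
Projection onto the additive monomials commutes with $\wp$, so we may assume $\gamma=\sum_{i,s}g_{i,s}n_i^{2^s}$. The degree bound says $g_{i,s}=0$ if $2^{s+1}>a_i$. Comparing coefficients gives exactly the equations of Definition \ref{def:negl}.
\end{proof}

\section{Operations on schemes}

In this section, we show that natural operations come from morphisms of stacks, and we deduce Theorem B.

Let $\scrQ$ be the stack of quadratic algebras on $B$-schemes. A \defi{functorial operation} is a morphism $\scrQ^\ell\to\scrQ$ over $B$. It induces a natural operation by passing to isomorphism classes. We write $S=(S_1,\dots,S_\ell)$ for a tuple of algebras.

\begin{prop}\label{prop:rigid}
Every natural operation over $B$ is induced by a functorial operation, which is unique up to isomorphism.
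\end{prop}

\begin{proof}
For a tuple $S$ over $X$, let $\pi:V(S)\to X$ be the vector bundle parametrizing three sections of each $S_i$. Let $j:U(S)\hookrightarrow V(S)$ be the open subscheme where each triple generates $S_i$ as a module. We claim that
\begin{equation}\label{eq:hartogs}
\mathscr E\xrightarrow{\sim}j_*j^*\mathscr E\quad\text{for every vector bundle $\mathscr E$ on $V(S)$.}
\end{equation}
Treating the factors one at a time, we may take $\ell=1$. Locally, $V(S)$ is then the space of $2\times3$ matrices, and the complement of $U(S)$ is defined by the $2\times2$ minors. The minors $x_1y_2-x_2y_1$ and $x_2y_3-x_3y_2$ have coprime leading monomials, so they form a regular sequence over any ring. This proves \eqref{eq:hartogs}.

Quadratic algebras with three generating sections have no nontrivial automorphisms, and they are parametrized by a scheme. Indeed, over the Grassmannian of rank $2$ quotients of $\scrO^3$, the choices of a unit and a multiplication satisfying the ring axioms form a closed subscheme of a vector bundle. Let $Z$ be the $\ell$-fold product of this scheme over $B$, and let $S^Z$ be its universal tuple. For every $S$, we have a canonical map $f:U(S)\to Z$ and a canonical isomorphism $f^*S^Z\simeq j^*\pi^*S$.

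Given a natural operation $F$, fix an algebra $H$ on $Z$ in the class $F(S^Z)$. By naturality, $f^*H\simeq j^*\pi^*F(S)$. By \eqref{eq:hartogs}, $j_*f^*H$ is therefore a quadratic algebra on $V(S)$, isomorphic to $\pi^*F(S)$. Define
\[ \Phi(S)=0^*j_*f^*H, \]
where $0$ is the zero section. Then $\Phi(S)$ lies in the class $F(S)$, and it is functorial for isomorphisms of $S$. For a base change $S'$ of $S$, the base change map for $j_*f^*H$ is a map of vector bundles on $V(S')$ that is an isomorphism on $U(S')$. It is an isomorphism by \eqref{eq:hartogs}. So $\Phi$ is a functorial operation inducing $F$.

If $\Phi$ and $\Phi'$ both induce $F$, choose an isomorphism $\Phi(S^Z)\simeq\Phi'(S^Z)$. Its pullback to $U(S)$ extends uniquely to an isomorphism $\pi^*\Phi(S)\simeq\pi^*\Phi'(S)$. Restricting to the zero section gives an isomorphism $\Phi(S)\simeq\Phi'(S)$, compatible with isomorphisms of $S$ and with base change.
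\end{proof}

\begin{lem}\label{lem:funclaw}
Let $B=\Spec k$. Every functorial operation has constant weight on the members of a finite partition of $B$ into open subsets. The groupoid of functorial operations of weight $a$ is equivalent to the groupoid of laws of weight $a$.
\end{lem}

\begin{proof}
We have $\scrQ=[\mathbb A^2/G]$, where $G=\G_m\ltimes\G_a$ acts by \eqref{eq:action}. So a functorial operation is a $G^\ell$-equivariant quadratic $A$-algebra $Y$.

Equivariance for $\G_m^\ell$ is a grading on $Y$. By the graded Nakayama lemma, the graded invertible $A$-module $\omega(Y)$ is obtained by extension of scalars from its reduction modulo the $t_i$ and $n_i$. This reduction is a graded invertible $k$-module, so after partitioning $B$ it is concentrated in a single degree. Hence $\omega(Y)$ is $M\otimes A$ with its grading shifted by some $a\in\Z^\ell$. A homogeneous splitting of $Y\to Y/A$ now represents $Y$ by a homogeneous $M$-pair $(T,N)$ of weight $a$.

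A compatible $\G_a^\ell$-equivariant structure is a graded isomorphism between the two pullbacks of $Y$ to $A[r]$ that satisfies the cocycle condition. Such an isomorphism is a homogeneous element $(u,\rho)\in G(A[r])$, so $u\in k^\times$. The cocycle condition says that $u=1$ and that $\rho$ is a cocycle. We obtain a law, and the operation is the one described in section 1. In the same way, equivariant isomorphisms are exactly isomorphisms of laws.
\end{proof}

We can now prove Theorem B.

\begin{thm}\label{thmb}
Every natural operation over a scheme $B$ has a unique locally constant weight. For $a\in\NN^\ell$, the map $(C,z)\mapsto F_{a,C,z}$ is a bijection from isomorphism classes of data of weight $a$ over $B$ to natural operations of weight $a$. For $a\notin\NN^\ell$, the natural operations of weight $a$ are the square-zero operations of Theorem \textup{B(ii)}, in bijection with $\Pic(B)$.
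\end{thm}

\begin{proof}
By Proposition \ref{prop:rigid}, it suffices to classify functorial operations up to isomorphism. By Lemma \ref{lem:funclaw}, they have a weight locally on $B$. This weight is determined by the values on square-zero algebras over $\PP^1_\kappa$, for the residue fields $\kappa$ of $B$. So we may partition $B$ and assume that it is a constant $a$.

For $a\in\NN^\ell$, Construction \ref{cons} gives a functor from data to functorial operations of weight $a$. Both form stacks for the Zariski topology on $B$. The functor is an equivalence over every affine open subset, by Proposition \ref{prop:laws} and Lemma \ref{lem:funclaw}, so it is an equivalence over $B$. For $a\notin\NN^\ell$, the same argument applies with line bundles in place of data.
\end{proof}

\section{Operations on rings}

In this section, we prove Theorem C. The scheme $Z$ used above is not affine, so we need a different argument. Its main step is to represent an operation by a homogeneous pair.

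Order $\Z^\ell$ lexicographically by $\preceq$, and fix $a\in\Z^\ell$ and an invertible $k$-module $M$. Let $R$ be a $\Z^\ell$-graded $k$-algebra. A unit $u\in R$ is \defi{balanced} if its components $u_\alpha$ with $\alpha\neq0$ are nilpotent. An $M$-pair $y=(T,N)$ over $R$ is \defi{upper} if $T$ has only components of degree $\succeq a$ and $N$ has only components of degree $\succeq2a$. We define \defi{lower} pairs by reversing the order. The \defi{homogeneous part} of $y$ is $[y]=(T_a,N_{2a})$.

\begin{lem}\label{lem:birkhoff}
Suppose that $y\cdot g=y^*$, where $y^*$ is homogeneous of weight $a$ and $g=(u,\gamma)\in G(R)$ has $u$ balanced.
\begin{enumerate}
\item Let $I\subseteq R$ be a homogeneous ideal. If $y$ is upper modulo $I$, or lower modulo $I$, then $y\cdot g'\equiv[y]\pmod I$ for some $g'\in G(R)$.
\item If $y$ is homogeneous of weight $a$, then $y\cdot g_0=y^*$ for some homogeneous $g_0$ of weight $a$.
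\end{enumerate}
\end{lem}

\begin{proof}
Let $G_+\subseteq G(R)$ be the subgroup of those $(v,\beta)$ with $v\in(R_{\succeq0})^\times$ and $\beta\in M\otimes R_{\succeq a}$. For such an element $g_+$, put $[g_+]=(v_0,\beta_a)$. The group $G_+$ preserves upper pairs, and for these we have $[y\cdot g_+]=[y]\cdot[g_+]$. Define $G_-$ similarly, with the order reversed.

We claim that $g\in G_+G_-$. The components $u_\alpha$ with $\alpha\neq0$ generate a nilpotent homogeneous ideal $\mathfrak n$, and $u\in u_0(1+\mathfrak n)$ with $u_0\in R_0^\times$. Every element of $1+\mathfrak n^j$ is a product of elements of
\[ 1+(\mathfrak n^j\cap R_{\succeq0}),\qquad 1+(\mathfrak n^j\cap R_{\preceq0}),\qquad 1+\mathfrak n^{j+1}. \]
By induction, $u=u_+u_-$ with $u_+\in(R_{\succeq0})^\times$ and $u_-\in(R_{\preceq0})^\times$. Write $u_+\gamma=\beta_++\beta_-$, with $\beta_+$ in degrees $\succeq a$ and $\beta_-$ in degrees $\preceq a$. Then $g=g_+g_-$, where $g_+=(u_+,\beta_+/u_+)$ and $g_-=(u_-,\beta_-)$.

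Suppose that $y$ is upper modulo $I$. In the equation $y\cdot g_+=y^*\cdot g_-^{-1}$, the left side is upper modulo $I$ and the right side is lower. So both are homogeneous modulo $I$, and
\[ y\cdot g_+\equiv[y]\cdot[g_+]\equiv y^*\cdot[g_-^{-1}]\pmod I. \]
The first congruence gives (i) with $g'=g_+[g_+]^{-1}$, and the lower case is symmetric. The second congruence, with $I=0$, gives (ii).
\end{proof}

We next introduce affine parameter spaces for algebras that need not be free. For $q\geq2$, let
\[ \Rt_q=A[v_{ij},w_{ij}:1\leq i\leq\ell,\ 1\leq j\leq q]\Big/\Bigl(\sum_jv_{ij}w_{ij}-1:1\leq i\leq\ell\Bigr), \]
with $\deg v_{ij}=e_i$ and $\deg w_{ij}=-e_i$. Let $R_q$ be its part of degree $0$. Each graded piece $(\Rt_q)_\alpha$ is an invertible $R_q$-module, and $\Spec\Rt_q\to\Spec R_q$ is a $\G_m^\ell$-torsor. The $(\Rt_q)_{e_i}$-pairs $(t_i,n_i)$ define a tuple $S^q$ of quadratic $R_q$-algebras. We record three facts.
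\begin{enumerate}
\item[(a)] Every tuple $S$ over a $k$-algebra is a base change of $S^q$ for some $q$. More precisely, any chosen pairs for the $S_i$ are obtained in this way: take generators $v_{ij}$ of $\omega(S_i)$ and dual elements $w_{ij}$.
\item[(b)] There is an $A$-algebra retraction $\epsilon:\Rt_q\to A$, sending $v_{i1},w_{i1}$ to $1$ and the other $v_{ij},w_{ij}$ to $0$.
\item[(c)] The fibers of $\Spec\Rt_q\to\Spec k$ are integral and have only constant units. Indeed, each is an affine space bundle over $(\mathbb A^q\setminus0)^\ell$. Consequently every unit of $\Rt_q$ is balanced. The same is true of $A$ and $A[r]$.
\end{enumerate}

\begin{prop}\label{prop:homog}
Let $F$ be a natural operation on $k$-algebras. After decomposing $k$ as a finite product, there are $a\in\Z^\ell$, an invertible $k$-module $M$, and a homogeneous $M$-pair $y$ of weight $a$ over $A$ with the following property. Whenever $S_i$ is given by a pair $(t_i,n_i)$ over a $k$-algebra, $F(S)$ is given by the $\bigl(M\otimes\bigotimes_i\omega(S_i)^{\otimes a_i}\bigr)$-pair $y(t,n)$.
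\end{prop}

\begin{proof}
Let $Y$ be the value of $F$ on the tuple of pairs $(t_i,n_i)$ over $A$, and let $H_q=F(S^q)$. By naturality,
\begin{equation}\label{eq:HY}
H_q\otimes_{R_q}\Rt_q\simeq Y\otimes_A\Rt_q.
\end{equation}

We first find $M$. Let $Y_\lambda$ be the value of $F$ on the tuple $(\lambda t_i,\lambda^2n_i)$ over $A[\lambda]$. It becomes isomorphic to the base change of $Y$ when $\lambda$ is inverted. So $\omega(Y_\lambda)$ and $\omega(Y)\otimes A[\lambda^{-1}]$ glue to a line bundle on $\PP^1_A$. Every line bundle on $\PP^1_A$ is a pullback from $A$ twisted by a locally constant power of $\scrO(1)$, so its restrictions to $0$ and $\infty$ are isomorphic. The algebra $Y_0$ is defined over $k$. Hence $\omega(Y)\simeq M\otimes A$ for an invertible $k$-module $M$.

Next we find $a$. Put $P=\omega(H_q)\otimes M^\vee$. By \eqref{eq:HY}, $P\otimes_{R_q}\Rt_q$ has a basis element $\xi=\sum_\alpha\xi_\alpha$, with $\xi_\alpha\in P\otimes(\Rt_q)_\alpha$. Over each residue field of $R_q$, the ring $\Rt_q$ becomes a Laurent polynomial ring, whose units are monomials. So exactly one $\xi_\alpha$ is nonzero at each point of $\Spec R_q$. It follows that $P\simeq(\Rt_q)_a$ for a locally constant function $a$ on $\Spec R_q$.

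The map $\Spec R_q\to\Spec k$ has a section and connected fibers, so $a$ comes from $\Spec k$. Moreover, (c) shows that $(\Rt_2)_\alpha$ is nontrivial on every fiber if $\alpha\neq0$. Restricting along $R_q\to R_2$, we see that $a$ is independent of $q$. After decomposing $k$, we may assume that it is constant.

Thus $H_q$ is given by a homogeneous $M$-pair $y_q$ of weight $a$ over $\Rt_q$. Let $y=(T,N)$ be any $M$-pair over $A$ representing $Y$. By \eqref{eq:HY}, the pairs $y$ and $y_q$ lie in the same $G(\Rt_q)$-orbit, so Lemma \ref{lem:birkhoff} applies to them. We now make $y$ homogeneous in three steps, replacing it each time by a pair in its $G(A)$-orbit.

First, write $y=y_q\cdot(u,\gamma)$, and let $T^*$ be the first entry of $y_q$. Then $T\equiv uT^*$ and $T_a\equiv u_0T^*$ modulo $2$, so $T\equiv uu_0^{-1}T_a$. Applying $\epsilon$ gives $T=u'T_a+2\gamma'$ with $u'\in A^\times$ and $\gamma'\in M\otimes A$. Acting by $(u'^{-1},-\gamma')$, we arrange that $T=T_a$.

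Second, we make $y$ upper. If $a\prec0$, then every pair over $A$ is upper. Suppose $a\succeq0$, and let $I\subseteq\Rt_q$ be the ideal generated by the ideal $A_{\succ2a}$ of $A$. Then $y$ is lower modulo $I$. Lemma \ref{lem:birkhoff}(i) gives $g'$ with $y\cdot g'\equiv[y]\pmod I$, and so
\[ y\cdot\epsilon(g')\equiv[y]\pmod{A_{\succ2a}}. \]
Since $2a\succeq a$, the pair $y\cdot\epsilon(g')$ is upper.

Third, apply Lemma \ref{lem:birkhoff}(i) to the upper pair $y$ with $I=0$, and then apply $\epsilon$. This shows that $[y]$ is in the $G(A)$-orbit of $y$.

We may therefore assume that $y$ is homogeneous. For every $q$, Lemma \ref{lem:birkhoff}(ii) shows that $y$ and $y_q$ differ by a homogeneous element of $G(\Rt_q)$. Such an element defines an isomorphism over $R_q$, so $H_q$ is given by $y$. The proposition follows from (a).
\end{proof}

We now prove Theorem C, with a precise description of the ambiguity.

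\begin{thm}\label{thmc}
Every natural operation on $k$-algebras extends to a natural operation over $\Spec k$, and all extensions have the same weight. In weight $a\notin\NN^\ell$, the extension is unique. In weight $a\in\NN^\ell$, the operations $F_{a,C,z}$ and $F_{a,C',z'}$ agree on $k$-algebras if and only if there is an isomorphism $C\simeq C'$ under which $z_i'-z_i$ is $a_i$-negligible for all $i$.

In particular, the extension is unique if $k$ is reduced or if $2$ is a nonzerodivisor in $k$.
\end{thm}

\begin{proof}
Let $a$, $M$ and $y$ be as in Proposition \ref{prop:homog}. The weight of any extension must be $a$, because it is detected by the line bundle $\omega(H_2)$. If $a\notin\NN^\ell$, then $y=0$, and $M$ is determined by the value on $(E,\dots,E)$. This settles that case, so suppose $a\in\NN^\ell$.

Over $A[r]$, the tuples $(t,n)$ and $(t+2r,n+tr+r^2)$ are isomorphic. By naturality and Lemma \ref{lem:birkhoff}(ii),
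\[ y(t+2r,\ n+tr+r^2)=y\cdot g \]
for a homogeneous $g=(u,\gamma)\in G(A[r])$; in particular, $u\in k^\times$. Setting $r=0$ gives an element $g_0$ that fixes $y$. Then $g_0^{-1}g=(1,\rho)$ also satisfies the displayed equation, so $(y,\rho)$ is a prelaw. By Proposition \ref{prop:prelaws}, $y$ is the pair of a law. The operation defined by this law extends the given one, by Proposition \ref{prop:homog}.

If $F_{a,C,z}$ and $F_{a,C',z'}$ agree on $k$-algebras, then $C\simeq C'$ and the two standard pairs lie in the same $G(A)$-orbit. By Lemma \ref{lem:birkhoff}(ii), they differ by a homogeneous element. Conversely, homogeneous pairs that differ by a homogeneous element give isomorphic algebras over every $k$-algebra. The criterion therefore follows from Proposition \ref{prop:pairs}.

For the last statement, recall that a negligible automorphism is nilpotent and killed by $2$.
\end{proof}

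\begin{exm}
Let $k=\F_2[\eta]/(\eta^2)$, let $C=k[x]/(x^2)$, and take $\ell=a=1$. The special automorphism $z=\eta$ is $1$-negligible. So $F_{1,C,\eta}$ agrees with $F_{1,C,0}:S\mapsto\scrO\oplus\tbigwedge^2S$ on all affine $k$-schemes. By Theorem \ref{thmb}, the two operations are nevertheless different.
\end{exm}

\section{Proof of Theorem A}

In this section, we read off Theorem A from the classification and discuss its hypotheses.

\begin{thm}\label{thma}
Let $F$ be a natural binary operation over $B$, or on $k$-algebras with $B=\Spec k$. Each $F_X$ has a two-sided identity element if and only if $F(S_1,S_2)=C*S_1*S_2$ for a separable quadratic $\scrO_B$-algebra $C$. In that case $C=F(E,E)$, and $C$ is the identity element.
\end{thm}

\begin{proof}
On separable algebras, $*$ is addition of $\Z/2\Z$-torsors. So $C*C=E$ for separable $C$, and $C$ is an identity for $C*S_1*S_2$.

Conversely, suppose that each $F_X$ has an identity. By Theorem \ref{thmc} in the affine case, and then Theorem \ref{thmb}, $F$ is one of the operations in Theorem B on each member of an open partition of $B$. Fix a point of $B$, with residue field $\kappa$. Let $D$ be the identity element over $\kappa[t,n]$, given by a pair $(s,m)$, and let $S$ be the algebra with pair $(t,n)$.

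Since $F(D,E)=F(E,D)=E$ is not a square-zero algebra, the weight $a$ lies in $\NN^2$. So $F=F_{a,C,z}$ near this point. By \eqref{eq:standard},
\[ \disc F(S_1,S_2)=\disc(C)\disc(S_1)^{a_1}\disc(S_2)^{a_2} \]
up to squares of units. Hence $C$ is separable over $\kappa$, and both $\disc(D)^{a_1}$ and $\disc(D)^{a_2}$ are units. Since $F(S,D)=S$ and $t^2-4n$ is a nonzero nonunit, we get $a_1=1$. Similarly $a_2=1$.

Suppose that $z_1\neq0$ in $\kappa$. By \eqref{eq:special}, $\kappa$ has characteristic $2$ and $z_1=b$. By \eqref{eq:standard}, $F(S,D)$ is then given by the pair
\[ \bigl(bts,\ (b^2+z_1^2)ns^2+(b^2+z_2^2)mt^2+ct^2s^2\bigr), \]
which is $(0,0)$ modulo $t$. But $S/tS=\kappa[n,x]/(x^2+n)$ is reduced, which contradicts $F(S,D)=S$. So $z_1=0$ in $\kappa$, and likewise $z_2=0$.

Thus $a=(1,1)$ on all of $B$, the algebra $C$ is separable, and each $z_i$ is locally nilpotent. Locally, \eqref{eq:special} gives $(b^2-4c)^jz_i=z_i^{2j+1}=0$ for large $j$. Since $b^2-4c$ is a unit, $z_i=0$. Therefore $F(S_1,S_2)=C*S_1*S_2$.
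\end{proof}

The only separable quadratic ring over $\Z$ is $\Z\times\Z$, so this completes the proof of Theorem A. The classification also lists the semigroup structures.

\begin{cor}
Over $\Z$, the associative natural binary operations are
\[ C,\qquad C*S_1*S_2,\qquad S_1,\qquad S_2,\qquad \scrO\oplus\tbigwedge^2S_1,\qquad \scrO\oplus\tbigwedge^2S_2, \]
where $C$ is any quadratic ring over $\Z$.
\end{cor}

\begin{proof}
Let $F$ have weight $(a_1,a_2)$. The two bracketings of a triple product have weights $(a_1^2,a_1a_2,a_2)$ and $(a_1,a_1a_2,a_2^2)$, so associativity forces $a_1,a_2\in\{0,1\}$. Then $F=C*S_1^{*a_1}*S_2^{*a_2}$, and $F$ is associative if and only if $\disc(C)^{1+a_1}=\disc(C)^{1+a_2}$. This is automatic if $a_1=a_2$. Otherwise it says that $\disc(C)\in\{0,1\}$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The hypothesis of Theorem A cannot be weakened to a one-sided identity. The operation $S_1*S_2^{*3}$ has $E$ as a right identity, and it agrees with $*$ on separable algebras. Nor can the hypothesis be replaced by commutativity together with property (iii) of the introduction, as $S_1^{*3}*S_2^{*3}$ shows. On the other hand, the corollary shows that over $\Z$ it can be replaced by associativity together with property (iii).
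\end{rmk}

\begin{thebibliography}{99}

\bibitem{Biesel} O.~Biesel, \emph{A norm functor for quadratic algebras}, arXiv:2104.15128.

\bibitem{BG} O.~Biesel and A.~Gioia, \emph{Isomorphisms of discriminant algebras}, arXiv:1612.01582.

\bibitem{Dallaporta} W.~Dallaporta, \emph{Recovering the Picard group of quadratic algebras from Wood's binary quadratic forms}, arXiv:2111.13422.

\bibitem{Deligne} P.~Deligne, unpublished letter on discriminant algebras, as described in \cite{Voight}.

\bibitem{Hahn} A.~J. Hahn, \emph{Quadratic algebras, Clifford algebras, and arithmetic Witt groups}, Universitext, Springer, New York, 1994.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Math., vol.~341, Springer, Berlin, 1973.

\bibitem{LO} M.~Lieblich and B.~Osserman, \emph{Functorial reconstruction theorems for stacks}, arXiv:0807.4562.

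\bibitem{Loos} O.~Loos, \emph{Tensor products and discriminants of unital quadratic forms over commutative rings}, Monatsh. Math. \textbf{122} (1996), 45--98.

\bibitem{Totaro} B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., Providence, 1999, 249--281.

\bibitem{Voight} J.~Voight, \emph{Discriminants and the monoid of quadratic rings}, Pacific J. Math. \textbf{283} (2016), no.~2; arXiv:1504.05228.

\end{thebibliography}

\end{document}
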